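\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\Xk}{{\mathcal X}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\ex}{{\mathbf e}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Gaussian limit laws for self-similar tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

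\begin{abstract}
Bufetov and Solomyak expanded the ergodic integrals of a self-similar tiling of $\R^d$ over a dilated domain $R\Om$, up to an error of order $R^{d-1}$. We continue the expansion and find the law of what is left. For every self-similar tiling and almost every domain of class $C^{1,\beta}$, the remainder has order $R^{(d-1)/2}$, times an explicit power of $\log R$, and obeys a non-degenerate central limit theorem. Nothing is assumed about the eigenvalues of the substitution matrix. We also extend the limit theorem for the main term, and prove a central limit theorem for polytopes at the critical eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the remainder in the ergodic theorem for self-similar tilings of $\R^d$, $d\ge2$. Let $\lam$ be the expansion constant, let $\theta_1=\lam^d>|\theta_2|\ge\cdots$ be the eigenvalues of the substitution matrix, and let $f$ be a bounded function of the tile at the origin. Bufetov and Solomyak \cite[Theorem 4.3]{BS} expressed the integral of $f$ over a dilated Lipschitz domain $R\Om$ through finitely-additive measures attached to the eigenvalues with $|\theta|>\lam^{d-1}$. Their error term is $R^{d-1}$ times a power of $\log R$. It comes from the boundary, and for cubes the exponent $d-1$ cannot be lowered. Their limit theorem \cite[Theorem 6.1]{BS} therefore requires $\theta_2>\lam^{d-1}$. It also requires polyhedral tiles and an expansion without rotation.

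We prove a limit law with no condition on the eigenvalues, the tiles or the expansion. The price is that $\Om$ has to be typical: it is the image of a given smooth domain under a random $C^{1,\beta}$ diffeomorphism, $0<\beta<1$, which may be as close to the identity as we wish. The domain is chosen once and then kept fixed; the limit theorems do not average over it.

Our main result (Theorem~\ref{main}) is the formula
\[
\int_{R\Om}f(\Tk-y)\,dy=\Phi_\Tk(R\Om)+\varsigma\,R^{\frac{d-1}2}(\log R)^{\bar s-\frac12}\,\Nk_R(\Tk).
\]
Here $\Phi$ consists of the terms of \cite{BS} and finitely many further terms, which are distributions. The constant $\varsigma$ is positive for every non-constant $f$, and $\bar s=1/2$ unless a resonance occurs. For \emph{every} tiling $\Tk$, the values of $\Nk_R(\Tk)$, as $R$ varies, have the standard normal limit distribution. The maximal order of $\Nk_R$ is exactly $\sqrt{\log R}$. Thus the exponent in the uniform error term of \cite{BS} is halved, and the new bound is sharp, including the logarithm. In the resonant case, and for weakly mixing systems, we also obtain the normal law when $\Tk$ is random and $R$ is not. The theorem fails for the cube and for the ball, so some restriction on $\Om$ is necessary.

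Two further results cover these two domains. Theorem~\ref{lead} frees the limit theorem of \cite{BS} from its geometric assumptions and, for balls and typical domains, lowers its threshold from $\lam^{d-1}$ to $\lam^{(d-1)/2}$. Theorem~\ref{poly} treats polytopes at the endpoint $|\theta|=\lam^{d-1}$, where the remainder of \cite{BS} is itself asymptotically Gaussian.

In the proof, the remainder is written as a flux through $\partial\Om$ and the boundary is cut into small caps. Given the coarse features of $\Om$, distant caps are independent. Self-similarity is used twice: it makes the variance independent of the tiling, and it leaves only polynomially many tilings to consider at each scale. Related work is discussed in the remarks at the end of Section~\ref{sec-dom}.

\section{Preliminaries}

Throughout, $k=d-1$, $\ex(x)=e^{2\pi{\rm i}x}$, $\widehat\varphi(\xi)=\int\varphi(y)\ex(\xi\cdot y)\,dy$ and $\xi^\circ=\xi/|\xi|$. The closed ball of radius $\rho$ about the origin is $B_\rho$. The \emph{spectrum} of a bounded function is the support of its Fourier transform. A \emph{Lipschitz domain} is a bounded open set which is locally the region below a Lipschitz graph. The positive constants $c,C$ may change from line to line. The case $d=1$ is allowed only in Section~\ref{sec-fields} and Subsection~\ref{sub-poly}.

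\subsection{Tilings.}
The setting is that of \cite[Section 2]{BS}. There are prototiles $T_1,\dots,T_m$ with supports $A_j$, a similarity $\phi=\lam O$ with $\lam>1$ and $O$ orthogonal, and a tile-substitution
\[
\om(T_j)=\{T_i+x:\ i\le m,\ x\in D_{ij}\},\qquad \supp\om(T_j)=\phi A_j .
\]
Its matrix is $\Sf=(\#D_{ij})$. We always assume that $\om$ is primitive, non-periodic and of finite local complexity. Then the translation action on the compact tiling space $X$ is minimal and has a unique invariant probability measure $\mu$. The map $\om$ is a $\mu$-preserving homeomorphism of $X$, with $\om(\Tk-y)=\om\Tk-\phi y$. Tile boundaries have measure zero.

A function $f$ on $X$ is \emph{cylindrical} if there are functions $f_j$ on $A_j$ such that $f(\Tk-y)=f_j(y-x)$ for $T_j+x\in\Tk$ and a.e.\ $y\in A_j+x$. By \cite[Corollary 4.5]{BS}, if $f$ is cylindrical and $|f|\le1$, then, uniformly in $f$ and $\Tk$,
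\begin{equation}\label{dev}
\frac1{|B_L|}\int_{B_L}f(\Tk-y)\,dy=\int f\,d\mu+O(L^{-c}).
\end{equation}

\subsection{Local functions.}
A Borel function on $X$ is \emph{$\rho$-local} if it depends only on the tiles which meet $B_\rho$.

\begin{lemma}\label{local}
{\rm(i)} For $\rho\ge1$ there is a set of at most $C\rho^{2d}$ tilings such that every $\Tk\in X$ has the same tiles meeting $B_\rho$ as $\Tk'-y$, for some $\Tk'$ in this set and some $|y|\le1/\rho$.

{\rm(ii)} If $h$ is $\rho$-local, $|h|\le1$ and $1\le\rho\le L$, then for every $\Tk$ the average of $h(\Tk-y)$ over $y\in B_L$ is $\int h\,d\mu+O((\rho/L)^c)$.
\end{lemma}

\begin{proof}
(i) Take $\lam^n\asymp\rho$. Up to translation, the supertiles of order $n$ which meet $B_{\rho+1}$ form one of boundedly many patches. It remains to specify the translation, which is $O(\rho)$, to within $1/\rho$.

(ii) Let $p_n$ be the largest proportion of the volume of a supertile of order $n$ occupied by those of its tiles which touch its boundary. Then $p_{n+n'}\le p_np_{n'}$, and $p_n<1$ for large $n$. Hence the $r$-neighborhood of $\partial A_j$ has volume $O(r^c)$ for $r\le1$.

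Take $\lam^n\asymp\sqrt{\rho L}$. If the origin lies in a supertile of order $n$ at distance greater than $\rho$ from its boundary, then this supertile determines $h$. So $|h-h_0\circ\om^{-n}|\le h_1\circ\om^{-n}$, where $h_0,h_1$ are cylindrical and bounded by $1$, and $\int h_1\,d\mu\le C(\rho\lam^{-n})^c$. Apply \eqref{dev} to $h_0$ and $h_1$ with radius $L\lam^{-n}$.
\end{proof}

\subsection{Locally dependent sums.}
A \emph{dependency graph} for a family of random objects is a graph on the index set such that disjoint subfamilies with no edge between them are independent. We use the following theorem of F\'eray, M\'eliot and Nikeghbali \cite[Theorem 9.7]{FMN}. If $N$ real random variables, bounded by $\delta$, have a dependency graph of degree at most $D$, then the $r$-th cumulant of their sum has modulus at most $2^{r-1}r^{r-2}N(D+1)^{r-1}\delta^r$.

\begin{lemma}\label{gauss}
Let $({\mathcal A},\pi)$ be a probability space and let $Y(a)=\sum_QY_Q(a)$, $a\in{\mathcal A}$, be a sum of at most $\delta^{-D}$ real centered processes with a dependency graph of degree at most $D$. Suppose that $|Y_Q(a)|\le\delta$ and $\sum_Q\E Y_Q(a)^2\le K$. Put $v(a,a')=\E Y(a)Y(a')$ and fix an integer $q\ge1$. The following hold for small $\delta$, with constants depending only on $D,K,q$.

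{\rm(i)} $\Prob(|Y(a)|>y)\le Ce^{-cy^2}$ for $0\le y\le\delta^{-1/5}$.

{\rm(ii)} If the operator on $L^2(\pi)$ with kernel $v$ has norm at most $\eta\in[\delta,1]$, then for real $z$ with $|z|\le\delta^{-1/10}$,
\[
\E\Bigl(\int e^{zY(a)-z^2v(a,a)/2}\,d\pi(a)-1\Bigr)^{2q}\le Ce^{Cz^2}\eta^{q/10}.
\]
\end{lemma}

\begin{proof}
Increasing $K$, we may assume that $K\ge1$ and $|v|\le K$. Let $r\ge3$. The joint cumulant of $Y(a_1),\dots,Y(a_r)$ has modulus at most $C_r\delta^{r-2}$, because only connected $r$-tuples of vertices contribute. By the theorem just quoted and polarization, it is also at most $r!\,C^r\delta^{r-D}$. Use the first bound for $r\le2D$ and the second otherwise. For small $\delta$ this gives the bound $r!\,\delta^{r/4}$. Hence, for complex $z_b$ with $\sum|z_b|\le\frac12\delta^{-1/4}$,
\begin{equation}\label{mgf}
\E\exp\sum_bz_bY(a_b)=\exp\Bigl(\frac12\sum_{b,b'}z_bz_{b'}v(a_b,a_{b'})+O(1)\Bigr).
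\end{equation}
This implies (i).

For (ii), let $z\ne0$, fix $a_1,\dots,a_{2q}$, and put $m_b=\delta^{1/5}+\max_{b'\ne b}|v(a_b,a_{b'})|$. The entire function
\[
g(z_1,\dots,z_{2q})=\E\prod_b\bigl(e^{z_bY(a_b)-z_b^2v(a_b,a_b)/2}-1\bigr)
\]
vanishes when some $z_b=0$. On the polydisc $|z_b|\le|z|(2K/m_b)^{1/2}$ we have $|z_bz_{b'}v(a_b,a_{b'})|\le2Kz^2$ for $b\neq b'$, so $|g|\le Ce^{Cz^2}$ there by \eqref{mgf}. The Schwarz lemma in each variable gives
\[
|g(z,\dots,z)|\le Ce^{Cz^2}\prod_b\Bigl(\delta^{1/10}+\sum_{b'\ne b}|v(a_b,a_{b'})|^{1/2}\Bigr).
\]
We integrate this over the $a_b$. By Cauchy--Schwarz, $\int v(a,a')^2d\pi(a')\le\eta\,v(a,a)$, so $\int|v(a,a')|^{1/2}d\pi(a')\le C\eta^{1/4}$ for all $a$. In each term of the expanded product, every $b$ carries either a factor $\delta^{1/10}$ or an arrow $b\to b'$. The arrows form at most $q$ cycles. Delete one arrow from each cycle, bounding its factor by $K^{1/2}$, and integrate the remaining forest starting from the leaves. At least $q$ factors of size $O(\eta^{1/10})$ appear.
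\end{proof}

\section{Equivariant distributions}\label{sec-fields}

\subsection{The renormalization operator.}
Fix a large ball $B$ about the origin, containing all $A_j$ in its interior, such that $\phi^{-1}(B+x)\subset B$ for all $x\in D_{ij}$. To an $m$-tuple $\psi$ of continuous functionals on $C^{d+1}(B)$ we attach the tempered distributions
\[
\psi_\Tk(\varphi)=\sum_{T_j+x\in\Tk}\psi_j\bigl(\varphi(\cdot+x)\bigr),\qquad \Tk\in X .
\]
We call such a family a \emph{field}. Fields form a complex Banach space $\Xk$, with the quotient norm. A bounded cylindrical function $f$ gives the field $F_\Tk(y)=f(\Tk-y)$.

Let $\Rk$ be the adjoint of the operator
\[
({\mathcal L}g)_i(y)=\sum_j\sum_{x\in D_{ij}}g_j(\phi^{-1}(y+x))
\]
on $C^{d+1}(B)^m$. It acts on fields by
\begin{equation}\label{ren}
(\Rk\Theta)_\Tk(\varphi)=\Theta_{\om\Tk}(\varphi\circ\phi^{-1}).
\end{equation}

\begin{lemma}\label{spec}
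Outside the disc $|z|\le1/\lam$, the spectrum of $\Rk$ on $\Xk$ consists of finitely many eigenvalues of finite algebraic multiplicity. One of them is $\lam^d$; it is simple and corresponds to Lebesgue measure. Each of the others has modulus $|\theta_j|\lam^{-r}$ with $j\ge2$ and an integer $r\ge0$.
\end{lemma}

\begin{proof}
The operator $\mathcal L$ preserves polynomials of degree at most $d$. The quotient by them is normed by the derivatives of order $d+1$, and there $\|{\mathcal L}^n\|\le C\lam^{dn}\lam^{-(d+1)n}$. On homogeneous polynomials of degree $r$, modulo lower degrees, ${\mathcal L}g=\Sf(g\circ\phi^{-1})$. This determines the spectrum outside the disc, with multiplicities, on $m$-tuples. The eigenvalues coming from $\theta_1$ are accounted for by the tuple $(1_{A_j})_j$ and its derivatives, and the derivatives give the zero field. Finally, the tuples giving the zero field form a closed invariant subspace. It is preserved by the resolvent on the unbounded component of the resolvent set, so the spectral decomposition passes to $\Xk$.
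\end{proof}

By the \emph{components} of a field we mean its spectral projections at these eigenvalues. If $\Theta$ has a non-zero component, then
\begin{equation}\label{asym}
\Rk^n\Theta=n^{h-1}\lam^{\alpha n}\Bigl(\sum_\gamma\gamma^n\Theta_\gamma+o(1)\Bigr),\qquad n\to\infty.
\end{equation}
Here $h\ge1$ is an integer, $\gamma$ runs over a finite non-empty subset of the unit circle, and $\Theta_\gamma\ne0$ is an eigenvector with eigenvalue $\gamma\lam^\alpha$.

\subsection{Frequency decomposition.}
Choose a smooth radial $\varrho_0\ge0$, supported in $\lam^{-1}\le|\xi|\le\lam$, such that the functions $\varrho_i(\xi)=\varrho_0(\lam^i\xi)$, $i\in\Z$, add up to $1$ for $\xi\ne0$. Let $P_i$ be the Fourier multiplier $\varrho_i$. The multiplier $1-\sum_{i'<i}\varrho_{i'}$, denoted $P_{\ge i}$, is a mollifier at scale $\lam^i$. For a bounded set $\Om$ we put
\[
\Theta_\Tk(\Om)=\lim_{i\to-\infty}\int_\Om P_{\ge i}\Theta_\Tk
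\]
whenever the limit exists. For $\Theta=F$ this is the ergodic integral. If $\Theta$ has no component at $\lam^d$, then $P_{\ge i}\Theta_\Tk\to0$ uniformly as $i\to+\infty$, by \eqref{ren}, so $\Theta_\Tk(\Om)=\sum_i\int_\Om P_i\Theta_\Tk$. Also by \eqref{ren},
\begin{equation}\label{scal}
(\nabla\Delta^{-1}P_i\Theta_\Tk)(0)=\lam^{-ik}\,O^i\bigl(\nabla\Delta^{-1}P_0(\Rk^i\Theta)_{\om^{-i}\Tk}\bigr)(0).
\end{equation}
This holds for $i\ge0$, and for all $i$ if $\Theta$ is the sum of its components.

The spectral measure $\sigma_\Theta$ is defined by $\int|\Theta_\Tk(\varphi)|^2d\mu=\int|\widehat\varphi|^2d\sigma_\Theta$. It satisfies
\begin{equation}\label{scal2}
\int u\,d\sigma_{\Rk\Theta}=\lam^{2d}\int u(\phi^t\xi)\,d\sigma_\Theta(\xi).
\end{equation}
If $\alpha<d$ in \eqref{asym}, then
\begin{equation}\label{nonzero}
\int\varrho_0\,d\sigma_{\Theta_\gamma}>0 .
\end{equation}
Indeed, otherwise $P_0\Theta_\gamma=0$ for almost every tiling, hence for all tilings by continuity and minimality. Scaling then gives $P_i\Theta_\gamma=0$ for all $i$, so $\Theta_\gamma=0$.

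\subsection{The main term and the remainder.}
From now on $f$ is a bounded real cylindrical function which is not a.e.\ constant.

\begin{defi}
Let $\Xk^+$ be the sum of the generalized eigenspaces of $\Rk$ with $|\theta|>\lam^{k/2}$. Let $\Phi$ be the spectral projection of $F$ to $\Xk^+$, and $G=F-\Phi$. Let $s\ge0$ be the least integer such that $(\Rk-\theta)^s$ annihilates the component of $F$ at $\theta$ whenever $|\theta|=\lam^{k/2}$, and put $\bar s=\max(s,\frac12)$. Define $\Phi^\sharp,G^\sharp,s^\sharp$ in the same way with $\lam^k$ in place of $\lam^{k/2}$.
\end{defi}

These fields are real. By Lemma~\ref{spec}, $s=0$ unless $|\theta_j|=\lam^{k/2+r}$ for some $j\ge2$ and some integer $r\ge0$. If $|\theta_2|\le\lam^{k/2}$, then $\Phi$ is $\int f\,d\mu$ times Lebesgue measure.

\begin{lemma}\label{ident}
For a Lipschitz domain $\Om$, the main term of \cite[Theorem 4.3]{BS} is $\Phi^\sharp_\Tk(\Om)$.
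\end{lemma}

\begin{proof}
The map $\psi\mapsto(\psi_j(1))_j$ intertwines $\Rk$ with $\Sf^t$. It therefore sends the part of the tuple $(f_j)_j$ with $|\theta|>\lam^k$ to the corresponding part $v$ of the vector $(\int f_j)_j$. The main term of \cite{BS} is the finitely-additive measure $\Phi^+_{v,\Tk}$, which gives mass $((\Sf^t)^{-n}v)_j$ to a subtile of order $-n$ and type $j$. Spread each such mass uniformly over its subtile, and call the resulting function $F_n$.

A test function $\varphi\circ\phi^{-n}$ is within $O(\lam^{-n})$ of a constant in $C^{d+1}(B+x)$. So \eqref{ren} gives $\Phi^\sharp_\Tk(\varphi)-\int F_n\varphi=O(\lam^{dn}\lam^{-n})\cdot o(\lam^{-kn})=o(1)$. On the other hand, $\int_{\Om+y}F_n\to\Phi^+_{v,\Tk}(\Om+y)$ uniformly in $y$, by the construction in \cite[Lemma 3.2]{BS}, since only $O(\lam^{kn})$ subtiles meet the boundary. Thus $\Phi^\sharp_\Tk*1_{-\Om}$ is the bounded continuous function $y\mapsto\Phi^+_{v,\Tk}(\Om+y)$, and its mollifications converge at $y=0$.
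\end{proof}

Put $b_i=(1+i)^{s-1}$ if $s\ge1$ and $i\ge0$, and $b_i=e^{-c_0|i|}$ otherwise, where $c_0>0$ is small. Define
\[
W_i(\Tk)=b_i^{-1}\lam^{ik/2}(\nabla\Delta^{-1}P_iG_\Tk)(0),\qquad d\sigma(\xi)=|\xi|^{-d-1}d\sigma_G(\xi)\quad(\xi\ne0).
\]

\begin{lemma}\label{W}
The vector field $u\mapsto W_i(\Tk-u)$ is bounded by $C$, has spectrum in $\supp\varrho_i$, and is $C\lam^{-i}$-Lipschitz. For $i_1\ge\max(i,0)$ and $\rho\ge1$, the value $W_i(\Tk)$ is within $C/\rho$ of a $\rho$-local function of $\om^{-i_1}\Tk$. Moreover, $\sigma(\supp\varrho_i)\le Cb_i^2$. For $i\le0$, the same holds with any element of $\Xk^+$ in place of $G$.
\end{lemma}

\begin{proof}
For $i\ge0$ we have $\|\Rk^iG\|\le Cb_i\lam^{ik/2}$. By \eqref{scal}, $O^{-i}W_i(\Tk)$ is then the value of a field of bounded norm, at the tiling $\om^{-i}\Tk$, on a fixed Schwartz function. This gives boundedness and locality for $i_1=i$. A $\rho$-local function of $\om^{-i}\Tk$ is also one of $\om^{-i_1}\Tk$.

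For $i<0$, use $|\nabla\Delta^{-1}P_iF_\Tk|\le C\lam^i$, and apply \eqref{scal} to $\Phi$, with $\|\Rk^i|_{\Xk^+}\|\le Cb_i\lam^{ik/2}$. Locality follows because the kernel of $\nabla\Delta^{-1}P_i$ and its derivatives decay rapidly outside $B_1$, uniformly in $i<0$. The Lipschitz bound is Bernstein's inequality. Finally, $\int\varrho_i^2d\sigma\le Cb_i^2\int|W_i|^2d\mu$, and neighboring $b_i$ are comparable.
\end{proof}

\begin{lemma}\label{sigma}
There is a finite measure $\bar\sigma\ne0$ on the unit sphere such that, for continuous $u$ and $R\to\infty$,
\[
\int_{|\xi|\ge1/R}u(\xi^\circ)\,d\sigma(\xi)=\Bigl(\int u\,d\bar\sigma+o(1)\Bigr)(\log R)^{2\bar s-1}.
\]
\end{lemma}

\begin{proof}
If $s=0$, then $\sigma$ is finite, and we only need $\sigma\neq0$. Otherwise $G=0$, so $F\in\Xk^+$. By \eqref{ren}, $|(\Rk^{-n}F)_\Tk(\varphi)|\le\lam^{-dn}\|f\|_\infty\|\varphi\|_1$. In the finite-dimensional space $\Xk^+$ this forces $\Rk F=\lam^dF$, so $f$ is constant, a contradiction.

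If $s\ge1$, then \eqref{asym} holds for $G$ with $\alpha=k/2$ and $h=s$. By \eqref{scal2}, as $i\to+\infty$,
\[
\int\varrho_i(\xi)u(\xi^\circ)\,d\sigma=i^{2s-2}\Bigl(\int\varrho_0(\xi)\,u(O^i\xi^\circ)\,|\xi|^{-d-1}d\sigma_{\sum\gamma^i\Theta_\gamma}+o(1)\Bigr).
\]
The last integral is an almost periodic function of $i$. Its mean is a positive linear functional of $u$. For $u=1$ the cross terms average out, and the mean is non-zero by \eqref{nonzero}. Now sum over $i$.
\end{proof}

\section{Random domains and statement of the main theorem}\label{sec-dom}

Fix $\beta\in(0,1)$ and $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $[-3,3]^d$. Let $a_{j,\mm}$ be vectors and $B_{j,\mm}$ be $d\times d$ matrices, for $j\ge0$ and $\mm\in\Z^d$. Their entries are independent, with a common density which is smooth, compactly supported and positive at $0$. Put
\[
\Psi(x)=x+\varepsilon\sum_{j\ge0}2^{-j(1+\beta)}\sum_{\mm\in\Z^d}\chi(2^jx-\mm)\bigl(a_{j,\mm}+B_{j,\mm}(2^jx-\mm)\bigr).
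\]
The series and its partial sums are uniformly bounded in $C^{1,\beta}$. We fix any $\varepsilon>0$ so small that $\|D\Psi-{\rm Id}\|\le1/2$ always. Given a Lipschitz domain $\Om_0$, our random domain is
\[
\Om=\Psi(\Om_0).
\]
Let $\Fk_j$ be generated by the coefficients of level less than $j$, and write $\E_j,\Prob_j$ for conditioning on $\Fk_j$.

Let $M=\partial\Om_0$, with outer normal $\nu$ and area $dS$, and put $N=(\det D\Psi)(D\Psi^t)^{-1}\nu$. For a bounded vector field $V$ with spectrum in the annulus $\kappa/\lam\le|\xi|\le\lam\kappa$, and a function $g$ with $|g|\le1$, consider the normalized flux
\[
J_g(V)=\kappa^{k/2}\int_Mg(x)\,V(\Psi x)\cdot N(x)\,dS(x).
\]
Thus $J_1(V)=\kappa^{k/2}\int_\Om\operatorname{div}V$. Given $\Fk_j$, fluxes through parts of $M$ at distance more than $C2^{-j}$ from each other are independent. Put
\[
\delta_j=2^{-jk(1-\beta)/2}.
\]
The argument rests on the decay of $\delta_j$, which requires $\beta<1$.

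\subsection{Moments of the flux.}
Given $x$ and $j$, we always take $\mm$ with $2^jx-\mm\in[0,1)^d$. On the ball $|y-x|\le2^{-j}$, the coefficient $a_{j,\mm}$ just translates $\Psi$ by $\varepsilon2^{-j(1+\beta)}a_{j,\mm}$. Let $p_j$ be the density of this vector. Integrating by parts in it, we get
\begin{equation}\label{mean}
|\E_jJ_g(V)|\le C\kappa^{k/2}(4^j/\kappa)^d\,\|V\|_\infty .
\end{equation}

\begin{lemma}\label{kernel}
Let $\Gamma(u,u')$ be a continuous matrix function, bounded by $1$, whose spectrum in the variable $u$ lies in $\kappa/\lam\le|\xi|\le\lam\kappa$. Put $K(x,y)=\E_j[N(x)^t\,\Gamma(\Psi x,\Psi y)N(y)]$. Then
\begin{equation}\label{decay}
|K(x,y)|\le C\bigl(1+\kappa2^{-j\beta}\min(|x-y|,2^{-j})\bigr)^{-d}.
\end{equation}
Suppose also that $1\le H\le\kappa2^{-j}$, and that $|\int\Gamma(u+a,u'+a)p_j(a)\,da|\le\eta$ whenever $u$ lies in a fixed large ball and $|u-u'|\le2H/\kappa$. Then
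\begin{equation}\label{loc}
\kappa^k\iint|K|\,dS\,dS\le C\bigl(H^k\eta+4^{jd}/H\bigr).
\end{equation}
The two terms bound the parts $|x-y|\le H/\kappa$ and $|x-y|>H/\kappa$, respectively.
\end{lemma}

\begin{proof}
Let $z=2^jx-\mm$ and $z'=2^jy-\mm$. There is an affine function $L$ with bounded coefficients such that $L(z')=0$ and $L(z)=\min(|z-z'|,1)$. Vary $(a_{j,\mm},B_{j,\mm})$ by adding the affine map $L(\cdot)w$, $w\in\R^d$. This leaves $\Psi y$ fixed and moves $\Psi x$ by $\varepsilon2^{-j\beta}\min(|x-y|,2^{-j})\,w$. Write $\Gamma=\kappa^{-2d}\Delta_u^d\Gamma_1$ with $|\Gamma_1|\le C$, and integrate by parts in these directions. The density of the coefficients, $N(x)$ and $N(y)$ all have bounded derivatives, so \eqref{decay} follows.

A ball of radius $r$ meets $M$ in area $O(r^k)$. Hence \eqref{decay} gives the second term of \eqref{loc}. For the first, integrate over $a_{j,\mm}$ before the other coefficients.
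\end{proof}

\begin{lemma}\label{mom}
If $|V|\le1$ and $\supp g$ has diameter at most $2^{-j}$, then $\E_j|J_g(V)|^p\le C_p\delta_j^p$ for every $p\ge2$. The constant does not depend on $j$ or $\kappa$.
\end{lemma}

\begin{proof}
For $p=2$, \eqref{decay} gives the bound $C\kappa^k2^{-jk}(2^{j\beta}/\kappa)^k=C\delta_j^2$. Now let $p>2/(1-\beta)$, fix $V$, and let $\alpha_j$ be the essential supremum of $\delta_j^{-p}\E_j|J_g(V)|^p$ over all allowed $g$. The trivial bound $|J_g|\le C\kappa^{k/2}2^{-jk}$ shows that $\alpha_j\to0$.

Split $g$ into $O(2^{hk})$ pieces along a grid of cubes of diameter $2^{-j-h}$. Given $\Fk_{j+h}$, their fluxes fall into a number of independent families which is bounded independently of $h$. Rosenthal's inequality, with the case $p=2$ for the means and variances, gives
\[
\alpha_j\le C_{p,h}+C_p\,2^{hk}\,2^{-hpk(1-\beta)/2}\,\alpha_{j+h}.
\]
Choose $h$ so that the last coefficient is at most $1/2$, and iterate.
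\end{proof}

\subsection{The distribution of normals.}
Assume now that $M$ is of class $C^2$. For a unit vector $\vt$, let $\zeta(x)$ be the projection of $D\Psi(x)^t\vt$ to the tangent space $T_xM$. It vanishes exactly when $\vt$ is normal to $\partial\Om$ at $\Psi x$. Put
\[
\ell_j(x,\vt)=\frac1{4\pi^2}\int_{T_xM}\E_j\bigl[(\vt\cdot N(x))^2\,\ex(\zeta(x)\cdot z)\bigr]\,dz,\qquad \ell_j(\vt)=\int_M\ell_j(x,\vt)\,dS(x).
\]
Integration by parts in $B_{j,\mm}$ shows that the integrand is $O((1+2^{-j\beta}|z|)^{-p})$ for every $p$. By Fourier inversion, $4\pi^2\ell_j(x,\vt)$ is the conditional density of $\zeta(x)$ at $0$, weighted by $(\vt\cdot N)^2$. Hence $0\le\ell_j(x,\vt)\le C2^{j\beta k}$. This function is a martingale in $j$ and is $C2^{jd}$-Lipschitz in $\vt$.

\begin{lemma}\label{ell}
Almost surely $\ell_j(\cdot)$ converges uniformly to a continuous function $\ell$ on the sphere. For each $\vt$, almost surely $\ell(\vt)>0$.
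\end{lemma}

\begin{proof}
Cut $M$ along a grid of mesh $2^{-j}$. Given $\Fk_j$, this writes $\ell_{j+1}(\vt)$ as a sum of variables with values in $[0,C\delta_j^2]$, forming boundedly many independent families. Their means add up to $\ell_j(\vt)$, and their variances to at most $C\delta_j^2\ell_j(\vt)$. By Bernstein's inequality,
\[
\Prob_j\bigl(|\ell_{j+1}(\vt)-\ell_j(\vt)|>\delta_j^{1/2}(1+\ell_j(\vt))\bigr)\le Ce^{-c/\delta_j}.
\]
Taking a net of $2^{Cj}$ directions, we see that almost surely $\|\ell_{j+1}-\ell_j\|_\infty\le2\delta_j^{1/2}(1+\|\ell_j\|_\infty)$ for large $j$. This gives uniform convergence.

Fix $\vt$ and the coefficients of level less than $j$. Let $\Psi_j$ be the corresponding partial sum, and let $x_0$ maximize $\vt\cdot\Psi_j$ on $M$. The part of $\zeta$ coming from $\Psi_j$ vanishes at $x_0$. So it is a small multiple of $2^{-j\beta}$ on the cap $Q=\{x\in M:|x-x_0|\le c2^{-j}\}$, if $c$ is small. Fix $x\in Q$. With probability bounded below, the same is true of the part coming from all remaining coefficients other than $B_{j,\mm}$, since only boundedly many of them need to be small. The part coming from $B_{j,\mm}$ has density at least $c'2^{j\beta k}$ on a ball of radius $c'2^{-j\beta}$. Finally, $|\vt\cdot N|=\det D\Psi/|D\Psi^t\vt|$ is bounded below when $\zeta=0$.

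It follows that the martingale $L_i=\int_Q\ell_i(x,\vt)\,dS$, $i\ge j$, starts at $L_j\ge c\delta_j^2$. As above, its increments have conditional variance at most $C\delta_i^2L_i$. So its limit has conditional mean $L_j$ and conditional variance $O(L_j^2)$. By the second moment inequality, $\Prob_j(\ell(\vt)>0)\ge c$ for all $j$. L\'evy's zero-one law completes the proof.
\end{proof}

\subsection{The main theorem.}
Put $\varsigma^2=\int\ell\,d\bar\sigma$. By Lemmas~\ref{sigma} and~\ref{ell} and Fubini's theorem, $0<\varsigma<\infty$ almost surely.

\begin{theorem}\label{main}
Let $(X,\R^d,\mu)$, $d\ge2$, be a non-periodic self-similar tiling system of finite local complexity, let $f$ be a bounded non-constant real cylindrical function, and let $\Om_0$ have $C^2$ boundary. For almost every $\Om=\Psi(\Om_0)$, the value $\Phi_\Tk(R\Om)$ exists for all $\Tk\in X$ and $R\ge1$, and the remainder
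\[
E_R(\Tk)=\int_{R\Om}f(\Tk-y)\,dy-\Phi_\Tk(R\Om)=:\varsigma\,R^{\frac{d-1}2}(\log R)^{\bar s-\frac12}\,\Nk_R(\Tk)
\]
has the following properties.

{\rm(a)} Its exact uniform order is given by
\[
0<\limsup_{R\to\infty}\ \sup_{\Tk\in X}\frac{|E_R(\Tk)|}{R^{(d-1)/2}(\log R)^{\bar s}}<\infty .
\]

{\rm(b)} Let $R$ be uniformly distributed in $[2,L]$. For every $\Tk\in X$, the law of $\Nk_R(\Tk)$ tends to the standard normal law as $L\to\infty$, uniformly in $\Tk$.

{\rm(c)} Let $\Tk$ be distributed according to $\mu$. If $s\ge1$, the law of $\Nk_R(\Tk)$ tends to the standard normal law along $R=\lam^n$. If $s=0$ and $\sigma$ has no atoms, as is the case for weakly mixing systems, it does so as $R\to\infty$ in a set of density one.
\end{theorem}

\noindent{\bf Remarks.}
1. The restrictions on $\Om$, and on atoms in (c), cannot be dropped. Take a substitution whose tilings are colorings of translates of the unit cube lattice, and let $f_j(y)=\cos2\pi y_1$ for all $j$. Then $(\Rk^nF)_\Tk(\varphi)$ decays faster than any exponential, so $\Phi=0$ and $s=0$ by \eqref{asym}. Thus $E_R(\Tk)=R^d\,{\rm Re}\bigl(\ex(x_\Tk)\widehat{1_\Om}(R,0,\dots,0)\bigr)$, where $x_\Tk$ is uniform modulo $1$.
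\begin{itemize}
\item For the unit cube this has order $R^{d-1}$, so (a) fails.
\item For a ball it is $O(R^{(d-1)/2})$, so (b) fails. The same happens in the plane if $\Om_0$ is a disc, $\beta>1$ and $\varepsilon$ is small, since $\Om$ is then convex with positive curvature.
\item For every $\Om$, its law under $\mu$ is a rescaled arcsine law, so it is never asymptotically normal.
\end{itemize}

2. The theorem does not cover $\beta=1$, or the unbounded $f$ allowed in \cite[Theorem 4.3]{BS}. The exceptional set of domains may depend on $f$. We do not know whether the exceptional radii in (c) can be removed for every weakly mixing system.

3. Schmieding and Trevi\~no \cite{ST} extended the deviation estimates of \cite{BS} to self-affine Delone sets, again down to the order of the boundary. The spectral measure near zero, which governs mean square deviations, was studied by Emme \cite{Em} for $\theta_2>\lam^{d-1}$ and estimated by Roca Gonz\'alez \cite{Ro} in general. The eigenvalues in Lemma~\ref{spec} are Ruelle resonances. Families of this kind were found by Faure, Gou\"ezel and Lanneau \cite{FGL} for pseudo-Anosov maps and by Trevi\~no \cite{Tr} for solenoids, including tiling spaces.

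4. For $d=1$ and eigenvalues of modulus one, central limit theorems are due to Bressaud, Bufetov and Hubert \cite{BBH}, for a random point, and to Paquette and Son \cite{PS}, for a random time. For lattice points in a disc the remainder has a limit law which is not Gaussian \cite{HB,BCDL}. Random rough boundaries were used in lattice point problems by Sinai \cite{Si}. The use of random images to obtain Fourier decay goes back to Kahane \cite{Ka} and, for random diffeomorphisms, to Ekstr\"om \cite{Ek}.

\section{Proof of Theorem~\ref{main}}

Let $\lam^n\le R\le\lam^{n+1}$ with $n\ge0$. With $\kappa=R\lam^{-i}$, put
\[
Z_{i,g}(\Tk,R)=b_i\,J_g\bigl(u\mapsto W_i(\Tk-Ru)\bigr),\qquad Z_i=Z_{i,1}=R^{-k/2}\int_{R\Om}P_iG_\Tk .
\]
Then $R^{-k/2}E_R=\sum_iZ_i$, provided that the series converges.

\subsection{A rough bound.}\label{sub-rough}
In this subsection $\Om_0$ may be any Lipschitz domain. Fix $A\ge1$, let $l\ge1$ be an integer, and put $t=\lam^l$. Apply Lemma~\ref{local}(i) to $\om^{-i_1}\Tk$, where $i_1=\max(n-l,0)$ and $\rho$ is a large power of $t$. By Lemma~\ref{W}, we obtain a non-random \emph{net} of $O(t^C)$ tilings with the following property. Every $\Tk$ can be replaced by a tiling of the net while changing each $Z_{i,g}/b_i$, $n-Al\le i\le n-l$, by $O(1/t)$, for all $R$, $g$ and $\Psi$. With the same accuracy, $R$ can be restricted to $O(t^C)$ values. So can $U$, if $\Om$ is replaced by $U\Om$ with $U$ orthogonal.

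Take $A=1$ and $i=n-l$. Lemma~\ref{mom} with $j=0$ and large $p$, a union bound over the net, and the Borel--Cantelli lemma give the following. Almost surely, for every $\epsilon>0$,
\begin{equation}\label{rough}
|Z_i(\Tk,R)|\le C_\epsilon\,b_i\,\bigl((n+1)\lam^{n-i}\bigr)^\epsilon\qquad(i<n),
\end{equation}
uniformly in $n,\Tk,R$ and $U$. For $i\ge n$, the bound $|P_iG_\Tk|\le Cb_i\lam^{-i(d+1)/2}$ gives
\begin{equation}\label{triv}
|Z_i|\le Cb_i\lam^{(n-i)(d+1)/2}.
\end{equation}
In particular $\sum_iZ_i$ converges uniformly, so $\Phi_\Tk(R\Om)$ exists, and $E_R=O(R^{k/2+\epsilon})$.

\subsection{Covariances.}
Fix $A\ge2$. A \emph{block} is an interval $I$ of integers such that, for some integer $l$,
\[
(n-2l,n-l]\subset I\subset[n-Al,n-l],\qquad \log n\le l\le n/2 .
\]
We assume that $n$ is large. Put $t=\lam^l$ and $j=\lfloor\tau l\rfloor$, where $\tau>0$ is small. Let $\{g_Q\}$ be a partition of unity on $M$ into $O(2^{jk})$ functions, which are $C2^j$-Lipschitz and are adapted to a grid, with supports of diameter at most $2^{-j}$. Put $b_I^2=\sum_Ib_i^2$, $\varrho_I=\sum_I\varrho_i$, and
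\[
Y=\frac1{b_I}\sum_{i\in I}Z_i,\qquad Y_Q=\frac1{b_I}\sum_{i\in I}Z_{i,g_Q},\qquad \bar v=\frac1{b_I^2}\int\varrho_I(\xi)^2\,\ell_j(\xi^\circ)\,d\sigma .
\]
By Lemma~\ref{W}, $\bar v\le C\|\ell_j\|_\infty$. For $a=(\Tk,R)$ and $a'=(\Tk',R')$, write $v(a,a')=\E_jY(a)Y(a')$. Let $\pi$ be the uniform distribution on $[r\lam^n,r'\lam^n]$, where $1\le r<r'\le\lam$ are fixed.

\begin{lemma}\label{cov}
If $\tau$ is small enough, then:

{\rm(i)} $v(a,a)=\bar v+O(t^{-c})$ and $\sum_Q\E_jY_Q(a)^2\le\bar v+O(t^{-c})$, for all $a$.

{\rm(ii)} For each fixed $\Tk=\Tk'$, the operator on $L^2(\pi)$ with kernel $v$ has norm $O(t^{-c})$.

{\rm(iii)} For each fixed $R=R'$, we have $\iint v^2\,d\mu\,d\mu\le(1+\|\ell_j\|_\infty)^2\eta_I$, with $\eta_I$ non-random. Here $\eta_I=O(1/l)$ if $s\ge1$. If $s=0$, $0\in I$ and $\sigma$ has no atoms, then $\eta_I\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $4^j\le t^{1/4}$. Call a quantity \emph{negligible} if it is $O(4^{jd}t^{-c_1})$, with $c_1>0$ independent of $\tau$. For small $\tau$, a sum of $O(l^22^{jk})$ negligible quantities is $O(t^{-c})$. Below, $g=1$ or $g=g_Q$.

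\emph{Step 1: plane waves.} Let $\kappa=|\xi|\ge t/\lam$, and let $U_g(\xi)$ be the flux $J_g$ of the vector field $(2\pi{\rm i})^{-1}\xi^\circ\,\ex(\xi\cdot u)$. We claim that
\begin{equation}\label{diag}
\E_j|U_g(\xi)|^2-\int_Mg(x)^2\ell_j(x,\xi^\circ)\,dS(x)\quad\text{is negligible.}
\end{equation}
Write the first term as an integral over $M\times M$, and let $H=t^{\beta/(d+2)}$. Parametrize $y$ near $x$ by the projection $z$ of $\kappa(y-x)$ to $T_xM$. By Lemma~\ref{kernel}, restricting to $|z|\le H$ costs $O(4^{jd}/H)$, and the same is true in the definition of $\ell_j(x,\xi^\circ)$. For $|z|\le H$,
\[
\xi\cdot(\Psi y-\Psi x)=\zeta(x)\cdot z+O(H^2\kappa^{-\beta}),
\]
while $g(y)$, $N(y)$ and $\kappa^kdS(y)/dz$ differ from $g(x)$, $N(x)$ and $1$ by $O(2^jH\kappa^{-\beta})$. These replacements cost $O(2^jH^{k+2}\kappa^{-\beta})=O(2^j/H)$, which proves \eqref{diag}.

Next, for $|\xi|,|\xi'|\ge t/\lam$,
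\begin{equation}\label{off}
\E_jU_1(\xi)\overline{U_1(\xi')}\quad\text{is negligible if }|\xi-\xi'|\ge t^{1/16}/\lam .
\end{equation}
Indeed, \eqref{loc} applies with $\kappa=\max(|\xi|,|\xi'|)$, $\eta=|\widehat{p_j}(\xi-\xi')|\le C4^jt^{-1/16}$ and $H=t^{1/(16d)}$.

\emph{Step 2: removing the tiling.} Let $i\le i'$ belong to $I$, and let $|R-R'|\le\lam^it^{1/8}$. We claim that, up to $b_ib_{i'}$ times a negligible quantity,
\begin{equation}\label{repl}
\E_j\bigl[Z_{i,g}(\Tk,R)Z_{i',g}(\Tk,R')\bigr]=\int\varrho_i(\xi)\varrho_{i'}(\xi)\,\E_j\bigl[U_g(R\xi)\overline{U_g(R'\xi)}\bigr]\,d\sigma(\xi).
\end{equation}
For fixed $\Psi$, we have $Z_{i,g}(\Tk,R)=G_\Tk(\varphi)$ with $\widehat\varphi(\xi)=\varrho_i(\xi)|\xi|^{-(d+1)/2}U_g(R\xi)$. So the right side of \eqref{repl} is the $\mu$-average of the left side. We therefore apply \eqref{loc}, with $\kappa=R\lam^{-i}$ and $H\le t^{1/8}$, to
\[
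\Gamma(u,u')=W_i(\Tk-Ru)\otimes W_{i'}(\Tk-R'u')-(\text{its $\mu$-average}).
\]
Put $w=R'u'-Ru$ and $h_w(\Tk)=W_i(\Tk)\otimes W_{i'}(\Tk-w)$. Then $\Gamma(u,u')=h_w(\Tk-Ru)-\int h_w\,d\mu$. For the pairs $u,u'$ in Lemma~\ref{kernel}, $|w|\le C\lam^it^{1/8}$.

Translate both $u$ and $u'$ by $a$, where $|a|\le t^{-1/2}$. This changes $w$ by at most $\lam^it^{-3/8}$, hence $h_w$ by $O(t^{-3/8})$, so we may keep $w$ fixed. Let $i_1=\max(i',0)\le n-l$. By Lemma~\ref{W}, $h_w(\Tk)$ is within $O(t^{-1/8})$ of a $Ct^{1/8}$-local function of $\om^{-i_1}\Tk$. As $a$ varies, this last tiling is translated over a ball of radius $R\lam^{-i_1}t^{-1/2}\ge t^{1/2}$. By Lemma~\ref{local}(ii), the average of $\Gamma(u+a,u'+a)$ over $|a|\le t^{-1/2}$ is $O(t^{-c_2})$, for some fixed $c_2\le1/8$.

Convolving $p_j$ with the uniform distribution on $|a|\le t^{-1/2}$ changes it by $O(4^jt^{-1/2})$ in $L^1$. So \eqref{loc} holds with $\eta=O(t^{-c_2})$, and the choice $H=t^{c_2/d}$ proves \eqref{repl}.

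\emph{Step 3: conclusion.} Part (i) follows from \eqref{repl} with $R=R'$ and from \eqref{diag}, since $\sigma(\supp\varrho_i)\le Cb_i^2$ and $\sum_Qg_Q^2\le1$.

The square root of the norm in (ii) is the supremum of $(\E_j|\int hY\,d\pi|^2)^{1/2}$ over $\|h\|_{L^2(\pi)}\le1$. This is a seminorm in $Y$, so it suffices to treat a single $Z_i/b_i$. Cut the range of $R$ into equal intervals of length between $\frac12\lam^it^{1/8}$ and $\lam^it^{1/8}$. By the triangle and Cauchy--Schwarz inequalities, the norm is at most the largest of the norms for the uniform distributions on these intervals. On such an interval the kernel is negligible when $|R-R'|\ge\lam^it^{1/16}$, by \eqref{repl} and \eqref{off}. It is always $O(4^{jd})$, by \eqref{loc} with $H=1$. Schur's test gives (ii).

For (iii), write $v^2$ using two copies of $\Psi$ which are independent given $\Fk_j$, and integrate over $\Tk$ and $\Tk'$ first. This gives
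\[
\iint v^2d\mu\,d\mu=b_I^{-4}\iint\varrho_I(\xi)^2\varrho_I(\xi')^2\,\bigl|\E_jU_1(R\xi)\overline{U_1(R\xi')}\bigr|^2d\sigma(\xi)\,d\sigma(\xi').
\]
The region $|\xi-\xi'|\ge t^{-1/2}|\xi|$ contributes $O(t^{-c})$, by \eqref{off}. Elsewhere the integrand is at most $C(1+\|\ell_j\|_\infty)^2$, by \eqref{diag}. If $s\ge1$, the remaining part of its support has measure at most $C\sum_Ib_i^4\le Cb_I^4/l$. If $s=0$ and the finite measure $\sigma$ has no atoms, the measure of this part tends to $0$, while $b_I\ge b_0=1$.
\end{proof}

\subsection{Gaussian approximation.}
Put $\Mk_z(\Tk,R)=\exp(zY(\Tk,R)-z^2\bar v/2)$.

\begin{prop}\label{block}
Fix $A,r,r'$. Almost surely, the following hold as $n\to\infty$, uniformly over blocks, for every rational $z$.

{\rm(i)} $\sup_{\Tk,R}|Y|=O(\sqrt l)$.

{\rm(ii)} $\int\Mk_z(\Tk,R)\,d\pi(R)\to1$ uniformly in $\Tk$. This also holds for $z=c\sqrt l$, with some $c>0$ depending on $\Om$.

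{\rm(iii)} If $s\ge1$ and $l\ge n^{1/4}$, then $\int\Mk_z(\Tk,\lam^n)\,d\mu(\Tk)\to1$.

{\rm(iv)} If $s=0$, $0\in I$ and $\sigma$ has no atoms, then $\int\bigl(\int\Mk_z\,d\mu-1\bigr)^2d\pi\to0$.
\end{prop}

\begin{proof}
By Lemma~\ref{ell}, it suffices to fix $K$ and to show that the failure probabilities, on the $\Fk_j$-measurable events $\{\|\ell_j\|_\infty\le K\}$, are summable over all $n$ and all blocks. Since $l\ge\log n$, a bound $O(t^{-p})$ with large $p$ is enough.

Let $\delta=\delta_j^{1/2}$, which is comparable to a small negative power of $t$. By Lemma~\ref{mom}, $\E_j|Y_Q|^p\le C_pl^{p/2}\delta^{2p}$ for all $p$. Using the net, we see that outside an event of probability $O(t^{-p})$, for any $p$, we have $|Y_Q|\le\delta/2$ for all $Q,\Tk,R$. Let $\widetilde Y_Q$ be $Y_Q1_{\{|Y_Q|\le\delta/2\}}$ minus its conditional mean, and let $\widetilde Y=\sum_Q\widetilde Y_Q$. By \eqref{mean} and the moment bound, $Y-\widetilde Y=O(t^{-c})$ in conditional $L^2$, and also uniformly outside that event. So Lemma~\ref{cov} holds for $\widetilde Y$ as well, and Lemma~\ref{gauss} applies to $\widetilde Y$ under $\Prob_j$, with a fixed $D$.

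Part (i) follows from Lemma~\ref{gauss}(i), with $y$ a large multiple of $\sqrt l$, and a union bound over the net.

For $|z|=O(\sqrt l)$, replacing $\widetilde Y$ by $Y$, its variance by $\bar v$, or $\Tk$ by a tiling of the net multiplies the exponential in Lemma~\ref{gauss}(ii) by $1+o(1)$. For (ii), apply that lemma with $\eta=t^{-c}$. First choose $q$ large enough for the union bound over the net. Then choose the constant in $z=c\sqrt l$ so small that $e^{Cz^2}\le t$.

For (iii), apply it on $(X,\mu)$ with $\eta=Cl^{-1/2}$, which is allowed by Lemma~\ref{cov}(iii). The probability of a given deviation is $O(n^{-q/80})$, and there are $O(n^2)$ blocks for each $n$. Take $q$ large.

For (iv), apply it to $R\mapsto\widetilde Y(\Tk,R)+\widetilde Y(\Tk',R)$ with $\eta=t^{-c}$, and integrate over $\Tk,\Tk'$ using Jensen's inequality. Almost surely,
\[
\iiint\Mk_z(\Tk,R)\,\Mk_z(\Tk',R)\,e^{-z^2v((\Tk,R),(\Tk',R))}\,d\pi\,d\mu\,d\mu\to1 .
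\]
The last factor is bounded and tends to $1$ in measure, by Lemma~\ref{cov}(iii). The product of the other two is bounded in $L^2$, by (ii) for $4z$. Hence $\int(\int\Mk_z\,d\mu)^2d\pi\to1$. Since $\iint\Mk_z\,d\mu\,d\pi\to1$ by (ii), part (iv) follows.
\end{proof}

\subsection{End of the proof.}
Fix $\Om$ for which $\varsigma>0$, $\ell_j\to\ell$ uniformly, \eqref{rough} holds, and Proposition~\ref{block} holds for all integers $A\ge2$ and all $r,r'$ in a countable dense set containing $1$ and $\lam$.

Let $0<\epsilon\le1/2$, and let $l$ be the power of $2$ in $(\epsilon n/2,\epsilon n]$. The \emph{main block} is $I=[-n,n-l]$. The \emph{small blocks} are $(n-2l',n-l']$, where $l'$ is a power of $2$ and $\log n\le l'<l$; for these we use $A=2$. Put $b_*=\max_{n/2\le i\le n}b_i$. Then $b_*=O(n^{s-1})$ if $s\ge1$, and $b_*$ is exponentially small if $s=0$.

By \eqref{rough} and \eqref{triv}, the indices outside these blocks contribute $O(n^{1/4}b_*)+o(1)=o(n^{\bar s-1/2})$ to $\sum_iZ_i$, uniformly. By Proposition~\ref{block}(i), a small block contributes $O(l'b_*)$. For the main block, $b_I\asymp n^{\bar s-1/2}$, and Lemmas~\ref{sigma} and~\ref{ell} give
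\begin{equation}\label{var}
b_I^2\,\bar v=(\varsigma^2+o(1))\bigl((1-l/n)\log R\bigr)^{2\bar s-1}.
\end{equation}

(a) Take $\epsilon=1/2$. The main block contributes $O(b_I\sqrt n)=O(n^{\bar s})$, and the small blocks together $O(nb_*)$. This is the upper bound.

By \eqref{var}, $\bar v$ is bounded below. So Proposition~\ref{block}(ii) with $z=c\sqrt l$ gives, for every large $n$, a pair $(\Tk,R)$ with $Y\ge c'\sqrt n$. Now $R^{k/2}b_IY(\Tk,R)=\int E_R(\Tk-y)\varphi_I(y)\,dy$, where $\varphi_I$ is the kernel of $\varrho_I$. It is a difference of two mollifiers, so $\|\varphi_I\|_1\le C$. Hence $\sup_\Tk|E_R(\Tk)|\ge cR^{k/2}n^{\bar s}$.

(b) Let $R$ have distribution $\pi$. By Proposition~\ref{block}(ii) with $z=\pm1$, the contribution of a small block has norm $O(\sqrt{l'}\,b_*)$ in $L^2(\pi)$. These norms add up to $O(\sqrt\epsilon\,n^{\bar s-1/2})$, with a constant independent of $\epsilon$. For the main block, Proposition~\ref{block}(ii) and the continuity theorem for Laplace transforms show that $Y$ is asymptotically normal with mean $0$ and variance $\bar v$. Use \eqref{var}, and let $n\to\infty$ and then $\epsilon\to0$. We find that $\Nk_R(\Tk)$ is asymptotically standard normal under $\pi$, uniformly in $\Tk$. The uniform distribution on $[2,L]$ is approximated in total variation by mixtures of such distributions $\pi$, and (b) follows.

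(c) If $s\ge1$, repeat this argument with $\mu$ in place of $\pi$, using Proposition~\ref{block}(iii). The small blocks with $l'<n^{1/4}$ contribute only $O(n^{1/4}b_*)$. If $s=0$, everything outside the main block tends to $0$ uniformly. By Proposition~\ref{block}(iv) and \eqref{var}, for each $\epsilon'>0$, the radii at which the law of $\Nk_R$ is at L\'evy distance more than $\epsilon'$ from the normal law have density zero. A diagonal argument gives the required set of density one. \qed

\section{Limit laws for the main term and for polytopes}

\subsection{The main term.}
Suppose that $\int f\,d\mu=0$. If $\Phi=0$, then Theorem~\ref{main} describes the ergodic integral itself. Otherwise \eqref{asym} holds for $\Theta=F$ with $k/2<\alpha<d$, and we consider the random function
\[
{\mathfrak S}_n(r)=n^{1-h}\lam^{-\alpha n}\int_{r\lam^n\Om}f(\Tk-y)\,dy,\qquad r\in[0,1],
\]
on $(X,\mu)$. Let $n\to\infty$ along a sequence on which $O^{-n}\to U$ and $\sum\gamma^n\Theta_\gamma\to\Theta^*$. Every sequence has such a subsequence. If $\phi$ is a pure dilation and only $\gamma=1$ occurs, as in \cite[Theorem 6.1]{BS}, the full sequence will do.

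\begin{theorem}\label{lead}
The function ${\mathfrak S}_n$ converges in distribution to $r\mapsto\Theta^*_\Tk(rU\Om)$ in each of the following cases:

{\rm(a)} in $C[0,1]$, for almost every $\Om=\Psi(\Om_0)$, where $\Om_0$ is any Lipschitz domain;

{\rm(b)} in $C[0,1]$, for every Lipschitz domain $\Om$, if $\alpha>d-1$;

{\rm(c)} in the sense of finite-dimensional distributions, for $\Om=B_1$, the limit defining $\Theta^*_\Tk(r\Om)$ being taken in $L^2(\mu)$.

In all cases the limit is non-degenerate for every $r>0$.
\end{theorem}

\begin{proof}
(a) Apply Subsection~\ref{sub-rough}, with $n=0$, to a basis of $\Xk^+$. Almost surely, for every $\Theta\in\Xk^+$, the limit defining $\Theta_\Tk(rU\Om)$ is uniform in $\Tk$, $U$ and $r\in[1,\lam]$, hence continuous in these variables. The identity $(\Rk\Theta)_\Tk(D)=\Theta_{\om\Tk}(\phi D)$ extends this to all $r>0$, and gives the bound $O(r^{k/2})$ for $r\le1$. Since $E_R=O((1+R)^{k/2+\epsilon})$, we may replace the ergodic integral by
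\[
\Phi_\Tk(r\lam^n\Om)=(\Rk^n\Phi)_{\om^{-n}\Tk}(rO^{-n}\Om).
\]
Convergence now follows from \eqref{asym} and the $\om$-invariance of $\mu$.

(b) Argue in the same way with $\Phi^\sharp$. By \eqref{scal} and the divergence theorem, $|\int_{rU\Om}P_i\Theta_\Tk|\le C\lam^{-ik}\|\Rk^i\Theta\|$, which is summable over $i\le0$ when only eigenvalues with $|\theta|>\lam^k$ occur. The remainder is $O((1+R)^{k+\epsilon})$, by Lemma~\ref{ident} and \cite[Theorem 4.3]{BS}.

(c) We have $|\widehat{1_{B_R}}(\xi)|^2\le CR^k|\xi|^{-d-1}$. By Lemma~\ref{W}, $\int_{B_R}P_iG_\Tk$ has norm at most $CR^{k/2}b_i$ in $L^2(\mu)$, and the same holds for elements of $\Xk^+$ when $i\le0$. This replaces \eqref{rough} in the proof of (a).

It remains to prove non-degeneracy. Let $D=rU\Om$. The variance of $\Theta^*_\Tk(D)$ is $\int_{\xi\ne0}|\widehat{1_D}|^2d\sigma_{\Theta^*}$, and $\widehat{1_D}$ has no zeros near the origin. If the variance were zero, then $\int\varrho_i\,d\sigma_{\Theta^*}=0$ for large $i$. By \eqref{scal2}, the integral of $\varrho_0$ against the spectral measure of $\lam^{-\alpha i}\Rk^i\Theta^*$ would vanish for large $i$. But $\Theta^*$ is a combination of the $\Theta_\gamma$ with unimodular coefficients, so the mean of these integrals over $i$ is $\sum_\gamma\int\varrho_0\,d\sigma_{\Theta_\gamma}$. This contradicts \eqref{nonzero}.
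\end{proof}

\subsection{Polytopes at the critical eigenvalue.}\label{sub-poly}
By Lemma~\ref{ident}, the remainder in \cite[Theorem 4.3]{BS} is $G^\sharp_\Tk(R\Om)$. Suppose that $\phi$ is a pure dilation and that $s^\sharp\ge1$. For a unit vector $\nu$, the limit
\[
\Lambda(\nu)=\lim_{n\to\infty}\frac{n^{1-2s^\sharp}}{4\pi^2}\int_{\xi\in\R\nu,\ |\xi|\ge\lam^{-n}}|\xi|^{-2}\,d\sigma_{G^\sharp}(\xi)
\]
exists, by the proof of Lemma~\ref{sigma}. For $d=1$ it is positive, by that lemma.

\begin{theorem}\label{poly}
Under these assumptions, let $\Om\subset\R^d$, $d\ge1$, be a convex polytope with facets $\Sigma_a$, of areas $|\Sigma_a|$ and outer normals $\nu_a$. For almost every $r>0$, with $R=r\lam^n$, the law under $\mu$ of
\[
\frac{G^\sharp_\Tk(R\Om)}{R^{d-1}\,n^{s^\sharp-1/2}}
\]
tends to the centered normal law of variance $\sum_a|\Sigma_a|^2\Lambda(\nu_a)$. The variances converge as well.
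\end{theorem}

\begin{proof}
Let $\Sigma_a\subset\{x\cdot\nu_a=h_a\}$, and put $V_i(\Tk)=(\nabla\Delta^{-1}P_iG^\sharp_\Tk)(0)$. By \eqref{asym} and \eqref{scal}, $V_i=i^{s^\sharp-1}\,\widetilde V_i\circ\om^{-i}$ for $i\ge1$, where the functions $\widetilde V_i$ form a precompact family in the uniform norm. Estimating the other indices as in Lemma~\ref{W} and \eqref{triv}, we get
\[
R^{-k}G^\sharp_\Tk(R\Om)=\sum_{i=1}^n\sum_a\int_{\Sigma_a}V_i(\Tk-Rx)\cdot\nu_a\,dS(x)+O(n^{s^\sharp-1}).
\]
Let $w_{i,a}$ be the conditional expectation of $n^{1-s^\sharp}V_i\cdot\nu_a$ given the sets invariant under the translations in $\nu_a^\perp$. It is bounded, and its spectral measure lies in $\R\nu_a\cap\supp\varrho_i$. Put
\[
z_{i,a}=|\Sigma_a|\,w_{i,a}(\Tk-Rh_a\nu_a),\qquad z_i=\sum_az_{i,a}.
\]
By the mean ergodic theorem and precompactness, $n^{1-s^\sharp}$ times the $i$-th term above differs from $z_i$ by $o(1)$ in $L^2(\mu)$ as $n-i\to\infty$. Terms with $|i-i'|>2$ are orthogonal. So it suffices to treat $n^{-1/2}\sum_iz_i$.

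Fix $u\ge0$, and let $i$ run over the part of an arithmetic progression lying in $[1,n-u]$. We claim that, for almost every $r$,
\begin{equation}\label{lln}
\frac1n\sum_i\Bigl(z_iz_{i+u}-\sum_a\int z_{i,a}z_{i+u,a}\,d\mu\Bigr)\to0\quad\text{in }L^2(\mu).
\end{equation}
Consider first the terms $z_{i,a}z_{i+u,a}$, minus their means. Up to a common translation they have the form $g\circ\om^{-i}$, with $g$ in a precompact set of mean zero functions in $L^2(\mu)$. By ergodicity, their spectral measures lie, up to a uniformly small mass, in annuli $|\xi|\asymp\lam^{-i}$. So their correlations tend to $0$ as $|i-i'|\to\infty$, and their averages tend to $0$.

Now let $a\ne a'$ and $y_i=z_{i,a}z_{i+u,a'}$. The vectors $(\nu_a,h_a)$ and $(\nu_{a'},h_{a'})$ are linearly independent. Hence $y_i$, as a function of the translation of $\Tk$ and of $R$, has spectrum in an annulus of radius $\asymp\lam^{-i}$ in $\R^{d+1}$. Give $r\in\R$ an a.e.\ positive density whose Fourier transform is supported near $0$. Along a sufficiently sparse progression, every product of distinct $y_i$ then has mean zero in $(\Tk,r)$. Since the $y_i$ are bounded, convexity gives $\E\exp(x\sum y_i)\le\cosh(Cx)^n$. So $|\sum y_i|>\epsilon n$ has exponentially small probability, and the Borel--Cantelli lemma completes the proof of \eqref{lln}.

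We finish with the argument of Salem and Zygmund \cite{SZ}. Group the indices into runs of length $L$, separated by gaps of a large fixed length. Let $S_1,S_2,\dots$ be the sums of $n^{-1/2}z_i$ over the runs. The gaps contribute $O(L^{-1/2})$ in $L^2(\mu)$. By \eqref{lln} and the definition of $\Lambda$,
\[
\sum_pS_p^2=\sum_a|\Sigma_a|^2\Lambda(\nu_a)+O(1/L)+o(1)\quad\text{in }L^2(\mu).
\]
A product of distinct $S_p$ has spectrum away from $0$, so $\int\prod_p(1+{\rm i}xS_p)\,d\mu=1$ for real $x$. This product is bounded by $e^{CLx^2}$, and $\max|S_p|\to0$. Since
\[
e^{{\rm i}x\sum S_p}=\prod_p(1+{\rm i}xS_p)\cdot\exp\Bigl(-\frac{x^2}2\sum_pS_p^2+o(1)\Bigr),
\]
the limit law follows on letting $n\to\infty$ and then $L\to\infty$. The $S_p$ are orthogonal, so the variances converge too.
\end{proof}

\noindent{\bf Remark.}
For $d\ge2$ the variance in Theorem~\ref{poly} may vanish. It is positive, for instance, for the cube and a Cartesian power of a one-dimensional substitution, if $f$ depends only on the first factor and has $s^\sharp\ge1$ there. For $d=1$ and $\Phi^\sharp=0$ there is a dichotomy. Either $s^\sharp=0$ and the ergodic integrals are bounded, or they satisfy the central limit theorem along $r\lam^n$ for almost every $r$. For substitutions of constant length with eigenvalue $1$, this central limit theorem was conjectured in \cite[Section 1.2]{BBH} and proved there under an additional assumption.

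\end{document}
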